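# Solution of the multi-dimensional inverse first-passage time problem for Lévy processes and dependent defaults

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse first-passage time problem (IFPT) asks for a barrier that a given process first crosses at a time with a given law. We solve this problem in arbitrary dimension. Let $X$ be a Lévy process in $\mathbb R^d$ such that $X_t$ has a density for every $t>0$. We prove that *every* probability distribution on $(0,\infty]^d$ is the joint law of the default times in a first-passage model driven by $X$, with barriers that are deterministic between defaults and are reset at each default. Once conventions for simultaneous events are fixed, the default times are almost surely unique. The proof rests on a second theorem, which needs no Markov property: any joint law of the time and the direction of exit is produced, in an essentially unique way, by a moving family of half-spaces. For Brownian motion this solves a parabolic Minkowski problem. We also prove a stability estimate, continuity of the barriers for correlated Brownian motions, and convergence of a calibration scheme.

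## 1. Introduction

In the credit model of Black and Cox [5], a firm fails when its value first drops below a barrier. Hull and White [14] and Avellaneda and Zhu [2] let the barrier depend on time and choose it so that the default time has the law implied by market prices. For a portfolio, one gives each firm its own barrier and correlates the firm values. The marginal laws then determine the barriers, and no freedom is left to fit the joint law. This has led to parametric extensions with contagion or common factors, such as those of Haworth et al. [13] and McLeish and Metzler [20]. We show that the restriction disappears completely if the barriers of the surviving firms may react to the defaults that have occurred.

In one dimension, the *inverse first-passage time problem* (IFPT), which goes back to Shiryaev, is to find $b$ such that $\inf\{t>0:X_t<b(t)\}$ has a prescribed law. Anulova [1] proved existence for reflected Brownian motion. Existence and uniqueness were proved for diffusions and continuous laws by Chen et al. [8], for Brownian motion and arbitrary laws by Ekström and Janson [11] (see also Beiglböck et al. [3]), and for a large class of real Lévy processes by Klump and Savov [18]. For Brownian motion and the exponential law, Berestycki et al. [4] describe the barrier at large times.

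Much less is known in higher dimensions. Davis and Pistorius [10] pose a $d$-dimensional problem with a fixed barrier, a random start and time changes. They solve it explicitly for laws of generalised frailty type, using Lévy processes that are independent given a latent factor. For independent coordinates, the time and identity of the first passage can also be fitted one coordinate at a time; see Tsiatis [21] and Khodadadi and Townsend [17]. Both approaches use independence to return to dimension one.

Here the dependent process $X$ is given, and we change neither its initial law nor its clock. Theorem 3.2 shows that every joint law of default times is attained, including singular laws, laws with atoms and laws with simultaneous defaults. It also shows that the default times are determined by their law and the path of $X$. No moment condition is needed, and the coordinates may jump together.

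The main step is Theorem 2.3, which prescribes jointly the time and the direction of exit from a moving convex set. The closest earlier result known to us is that of Bogachev and Kolesnikov [6]. In our language, they treat a process that is constant in time, with initial and target laws that have positive densities. Jerison [15] solved the elliptic problem of prescribing the image of harmonic measure under the Gauss map.

Several ingredients of the proof are borrowed. Degenerating transport costs and a version of Lemma 4.2 appear in [6], and transport methods were brought to the IFPT in [3]. The compactness argument follows [1] and its extension to processes with jumps in [18]. The uniqueness argument adapts that of Loynes [19] for Root's barrier. The main new difficulty is that a jump may breach several constraints at once, and the direction of exit is then not continuous under convergence of barriers. We deal with this by taking convex combinations of dual potentials.

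Section 2 states the exit theorem, and Section 3 deduces the theorem on joint laws. Section 4 collects properties of first-passage times, which are used in Section 5 to prove the exit theorem. Section 6 treats correlated Brownian motions and Section 7 treats calibration. The Appendix contains a measurable selection lemma.

## 2. IFPT problem formulation and main results

Let $X$ be the coordinate process on the Skorokhod space $\Omega$ of càdlàg paths in $\mathbb R^d$, under a probability measure $P$ and with the usual augmented filtration.

**Assumption 2.1.**

(i) $X$ is quasi-left-continuous: if stopping times $\rho_n$ increase to $\rho$, then $X_{\rho_n}\to X_\rho$ a.s. on $\{\rho<\infty\}$.

(ii) For every $s>0$, the conditional law of $X_s$ given $(X_u-X_s)_{u\ge s}$ is a.s. absolutely continuous.

A Lévy process, with any initial law, satisfies this assumption precisely when $X_s$ has a density for every $s>0$. Examples are processes with a nonsingular Gaussian part, nondegenerate stable processes, and all Lévy processes whose starting point has a density.

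Fix a nonempty compact subset $S$ of the unit sphere. A *barrier* is a Borel function $b:(0,\infty)\times S\to[-\infty,\infty]$ that is upper semicontinuous (u.s.c.) in its second variable. It defines closed convex sets and an exit time,
$$
K^b_t=\{x:y\cdot x\ge b(t,y)\text{ for all }y\in S\},\qquad \tau_b=\inf\{t>0:X_t\notin K^b_t\}.
$$
If $S$ consists of the coordinate vectors $e_1,\dots,e_d$, then $\tau_b$ is the first default time among $d$ firms with barriers $b(\cdot,e_i)$.

When $0<\tau_b<\infty$, call $y\in S$ *active* if $y\cdot X_{\tau_b}\le b(\tau_b,y)$. Several directions may be active, so we need a rule for ranking them. Put $\Phi(z)=e^z/(1+e^z)$, with $\Phi(-\infty)=0$ and $\Phi(\infty)=1$. Define the shortfall and the largest shortfall by
$$
D_b(t,x,y)=\Phi(b(t,y))-\Phi(y\cdot x),\qquad \varphi_b(t,x)=\sup_{y\in S}D_b(t,x,y).\tag{2.1}
$$
Thus $\tau_b=\inf\{t>0:\varphi_b(t,X_t)>0\}$. A *cause* of the exit is an active direction that maximises $D_b(\tau_b,X_{\tau_b},\cdot)$. Any $C^1$ bijection $\Phi:\mathbb R\to(0,1)$ with bounded positive derivative would serve equally well.

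A *target* is a Borel measure $H$ on $(0,\infty)\times S$ of mass at most one. It is *continuous* if $H(\{t\}\times S)=0$ for all $t$. We write $H_n\to H$ if $\int f\,dH_n\to\int f\,dH$ for every bounded continuous $f$ that vanishes for large $t$.

**Definition 2.2.** A barrier $b$ solves the *marked IFPT* for $H$ if $\tau_b>0$ a.s., there is a.s. exactly one cause $Y_b$ on $\{\tau_b<\infty\}$, and
$$
P(\tau_b\in dt,\,Y_b\in dy)=H(dt,dy)\qquad\text{on }(0,\infty)\times S.
$$

We fix $y_0\in S$ and put $Y_b=y_0$ on $\{\tau_b=\infty\}$. Let $\widehat H$ be the probability measure on $(0,\infty]\times S$ obtained by placing the missing mass of $H$ at $(\infty,y_0)$.

**Theorem 2.3.** *Let Assumption 2.1 hold.*

(i) *The marked IFPT has a solution for every target.*

(ii) *If $b$ and $b'$ are solutions for $H$ and $H'$, then*
$$
P(\tau_b\le t<\tau_{b'})\le (H-H')^+\big((0,t]\times S\big),\qquad t>0.\tag{2.2}
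$$
*If $H=H'$, then $(\tau_b,Y_b)=(\tau_{b'},Y_{b'})$ a.s.*

(iii) *Let $b$ be a solution for a continuous target $H$, and suppose that*
$$
\text{a.s., no jump of $X$ satisfies $y\cdot\Delta X_t<0$ for two distinct $y\in S$.}\tag{2.3}
$$
*Then $Y_b$ is a.s. the only active direction, and the u.s.c. envelope of $b$ in $(t,y)$ is also a solution. If $b_n$ are solutions for targets $H_n\to H$, then $\tau_{b_n}\to\tau_b$ in probability, and $Y_{b_n}\to Y_b$ in probability on $\{\tau_b<\infty\}$.*

In the setting of (iii) the ranking rule is never used. Some nondegeneracy is needed for (i): if $d=2$, $S=\{e_1,e_2\}$ and $X^1=X^2$, a unique cause is necessarily a function of the exit time.

### 2.1. Example: a parabolic Minkowski problem

A unit vector $y$ is an *inner normal* to a convex set $K$ at $x\in K$ if $y\cdot(w-x)\ge0$ for all $w\in K$.

**Corollary 2.4.** *Let $X$ be a nondegenerate Brownian motion in $\mathbb R^d$, or any continuous process satisfying Assumption 2.1. Let $S$ be the whole sphere and let $H$ be a continuous target. There is a family $(K_t)_{t>0}$ of closed convex sets, with Borel graph, whose exit time $\tau$ has the following properties:*

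- *$\tau>0$ a.s.;*
- *a.s. on $\{\tau<\infty\}$, we have $X_\tau\in\partial K_\tau$, and $K_\tau$ has a unique inner normal $Y$ at $X_\tau$;*
- *$P(\tau\in dt,Y\in dy)=H(dt,dy)$.*

*Any two such families give a.s. the same pair $(\tau,Y)$.*

*Proof.* Take a jointly u.s.c. solution $b$ and put $K_t=K_t^b$. By Lemma 4.5(ii), $\varphi_b(\tau,X_\tau)=0$. Hence $X_\tau\in\partial K_\tau$ and $Y_b$ is an inner normal there. It is the only one by Lemma 4.3(ii). Conversely, for any family with the stated properties, $b(t,y)=\inf_{x\in K_t}y\cdot x$ solves the marked IFPT, so Theorem 2.3(ii) applies. $\square$

For $d=1$ the corollary gives an upper and a lower barrier with a prescribed joint law of the time and the side of exit.

## 3. Multi-dimensional IFPT

We now identify firm $i$ with the direction $e_i$. A *history* of length $k$ is a sequence $h=(t_1,j_1,\dots,t_k,j_k)$ with $0<t_1\le\dots\le t_k<\infty$ and distinct firms $j_1,\dots,j_k$. We put $t_0=0$ and write $I(h)$ for the set of remaining firms. The *default history* of $\theta\in(0,\infty]^d$ lists the finite entries of $\theta$, with their indices, in increasing order. Equal entries are listed in order of index.

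A *barrier system* is a Borel function $b(t,i\,|\,h)\in[-\infty,\infty]$, defined for histories of length $k<d$, firms $i\in I(h)$ and positive times $t\ge t_k$. Starting from $T_0=0$ and the empty history $W_0$, put
$$
T_{k+1}=\inf\{t\ge T_k,\ t>0:\ X^i_t<b(t,i\,|\,W_k)\text{ for some }i\in I(W_k)\}.\tag{3.1}
$$
Let $J_{k+1}$ be the cause of this exit, and put $W_{k+1}=(W_k,T_{k+1},J_{k+1})$. The recursion stops when $T_{k+1}=\infty$ or no firm remains. The default time $\tau_i$ of firm $i$ is $T_k$ if $J_k=i$, and is infinite if there is no such $k$.

In words, the firm with the largest shortfall defaults, and the other barriers are then reset. The reset may produce further defaults at the same instant. It may also spare a firm that was below its previous barrier at that instant.

**Definition 3.1.** A barrier system solves the *$d$-dimensional IFPT* for a law $\mathbf H$ on $(0,\infty]^d$ if $T_1>0$ a.s., each finite $T_k$ a.s. has exactly one cause, and the generated history has the law of the default history of a vector $\theta\sim\mathbf H$. In particular, $(\tau_1,\dots,\tau_d)$ then has law $\mathbf H$.

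**Theorem 3.2.** *Let $X$ be a Lévy process in $\mathbb R^d$ such that $X_t$ has a density for every $t>0$.*

(i) *For every probability distribution $\mathbf H$ on $(0,\infty]^d$, the $d$-dimensional IFPT has a solution. Any two solutions generate a.s. the same default times.*

(ii) *Suppose also that $\mathbf H$ has a density on $(0,\infty)^d$, and that the Lévy measure does not charge $\{x:x_i<0,\ x_j<0\}$ for any $i\ne j$. Then a.s.*
$$
\tau_i=\min\{t>0:X^i_t\le B^i_t\},\qquad i=1,\dots,d,
$$
*where, for $t\le\tau_i$, $B^i_t=b(t,i\,|\,h)$ with $h$ the history of the defaults strictly before $t$.*

*Proof.* Denote the entries and initial segments of the default history of $\theta\sim\mathbf H$ by $(T_k^\circ,J_k^\circ)$ and $W_k^\circ$. We construct the barriers by induction on the length of the history. For the empty history, apply Theorem 2.3 to the law of $(T^\circ_1,J^\circ_1)$.

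Let $1\le k<d$, and suppose that the barriers for histories of length less than $k$ have been chosen with two properties. First, the law of $W_k$ on $\{T_k<\infty\}$ equals that of $W_k^\circ$ on $\{T^\circ_k<\infty\}$. Second, for $l\le k$, a.s. on $\{T_l<\infty\}$,
$$
T_l=\min\{t\ge T_{l-1},\ t>0:\ X^{J_l}_t\le b(t,J_l\,|\,W_{l-1})\}.\tag{3.2}
$$
For $k=1$, (3.2) follows from Lemma 4.3(i).

*Step 1: the survivors have a conditional density.* Fix distinct firms $j_1,\dots,j_k$, let $I$ be the set of the others, and put
$$
A=\{T_k<\infty,\ J_1=j_1,\dots,J_k=j_k\}.
$$
For $s>0$, let $\mathcal G_s$ be the completed $\sigma$-field generated by $X^{j_1}_s,\dots,X_s^{j_k}$ and $(X_u-X_s)_{u\ge s}$. Run the recursion (3.2) from time $s$, with $j_l$ in place of $J_l$ and infima in place of minima. This gives a $\mathcal G_s$-measurable history $W^s$, with last time $T^s$, which equals $W_k$ on $A\cap\{T_1>s\}$.

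Given $\mathcal G_s$, the vector $X^I_s$ has a density, and $X^I_{T^s}-X^I_s$ is $\mathcal G_s$-measurable on $\{T^s<\infty\}$. Let $N$ be a Borel set all of whose sections $\{x:(w,x)\in N\}$ are Lebesgue null. Then
$$
P\big(A,\ T_1>s,\ (W_k,X^I_{T_k})\in N\big)\le P\big(T^s<\infty,\ (W^s,X^I_{T^s})\in N\big)=0 .
$$
Let $s\downarrow0$. It follows that on $A$ the law of $(W_k,X^I_{T_k})$ is absolutely continuous with respect to the product of the law of $W_k$ and Lebesgue measure. So $X^I_{T_k}$ has a density given $W_k=w$, for almost every $w$.

*Step 2: the next barriers.* Let $P_w$ be the conditional law of $(X^I_{T_k+(t-1)^+})_{t\ge0}$ given $W_k=w$. The delay by one unit of time allows for a further default at time $T_k$. By Step 1 and the strong Markov property, $P_w$ is the law of a delayed Lévy process with an absolutely continuous initial law. It therefore satisfies Assumption 2.1.

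Let $H_w$ be the conditional law of $(T^\circ_{k+1}-t_k+1,J^\circ_{k+1})$ on $[1,\infty)\times I$, given $W_k^\circ=w$. Theorem 2.3 and Lemma A.1 give solutions $b_w$ for $(P_w,H_w)$ that are jointly Borel in $(w,t,i)$. Put
$$
b(t,i\,|\,w)=b_w(t-t_k+1,i),\qquad t\ge t_k.
$$
Since $\tau_{b_w}\ge1$ a.s., the pair $(T_{k+1},J_{k+1})$ has the required conditional law. Lemma 4.3(i), applied under $P_w$, gives (3.2) for $l=k+1$. This completes the induction.

*Step 3: uniqueness and (ii).* Any other solution generates the same $W_1$, by Theorem 2.3(ii). Suppose it generates the same $W_k$. Its next barriers, shifted as in Step 2 and set to $-\infty$ on $(0,1)$, solve the marked IFPT for $(P_w,H_w)$ for almost every $w$. So it generates the same $W_{k+1}$.

Under the hypotheses of (ii), all the targets above are continuous and (2.3) holds. The times $T_k$ are distinct. By Lemma 4.3(i), the survivors are strictly above their barriers on $(T_k,T_{k+1})$. By Theorem 2.3(iii), only firm $J_{k+1}$ is at or below its barrier at $T_{k+1}$. This proves (ii). $\square$

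## 4. Barriers and first-passage times

### 4.1. Preliminaries

Assumption 2.1 is in force in this section and the next. We identify $b$ with the $[0,1]$-valued function $\beta=\Phi\circ b$, and use either as a subscript in (2.1).

The Arsenin–Kunugui theorem [16, Theorem 18.18] states that a Borel set with $\sigma$-compact sections has a Borel projection. Hence $\varphi_b$ is Borel for every barrier $b$, and $\tau_b$ is a stopping time. The remaining events and suprema below are universally measurable by the projection theorem.

Let $C=(C_n)$ be a sequence of compact subsets of $(0,\infty)\times S\times[0,1]$. With $\max\varnothing=0$, put
$$
\beta_C(t,y)=\inf_m\,\sup_n\,\max\{z:(t,y',z)\in C_n\text{ for some $y'$ with }|y'-y|\le1/m\}.
$$
The inner maximum is u.s.c. in $(C_n,t,y)$, so $\beta_C(t,y)$ is Borel in $(C,t,y)$. Moreover, $\beta_C$ is the u.s.c. envelope in $y$ of $\beta^0_C(t,y)=\sup\{z:(t,y,z)\in\bigcup_nC_n\}$. Thus $\beta_C$ is a barrier, and $\varphi_{\beta_C}=\varphi_{\beta_C^0}$.

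**Lemma 4.1.** *For every Borel function $\beta:(0,\infty)\times S\to[0,1]$ and every target $H$, there is a sequence $C$ such that $\beta_C\ge\beta$ $H$-a.e. and $\varphi_{\beta_C}\le\varphi_\beta$ everywhere.*

*Proof.* By Lusin's theorem, $\beta$ is continuous on each of a sequence of compact sets whose union carries $H$. Let $C_n$ be its graphs over these sets. Then $\beta^0_C\le\beta$, with equality $H$-a.e. $\square$

**Lemma 4.2.** *Let $(F_t)$ be a nonincreasing family of closed convex subsets of $\mathbb R^d$. The set of points at which some $F_t$ has two distinct inner normals is Lebesgue null.*

*Proof.* If $y\neq y'$ are unit vectors, then $y\cdot u>0>y'\cdot u$ for $u=y-y'$. The same then holds for all $u$ in some open ball $B$ with rational centre and radius. Fix $B$, and let $N_B$ be the set of points at which some $F_t$ has inner normals $y,y'$ satisfying these inequalities on $B$. Let $U$ be the open set of nonzero real multiples of elements of $B$.

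If $v\in N_B$, with associated time $t$, then $v+U$ is disjoint from $F_t$. If $v,v'\in N_B$ have associated times $t\le t'$, then $v'\in F_t$, so $v'-v\notin U$. Since $U$ is open and symmetric, no two points of the closure of $N_B$ differ by an element of $U$. This closure therefore meets every line parallel to the centre of $B$ in at most one point, and it is null by Fubini's theorem. There are only countably many $B$. $\square$

The next lemma says that $X$ cannot touch a barrier without crossing it, and that ties have probability zero however irregular the barrier is.

**Lemma 4.3.** *Let $b$ be a barrier and $\tau=\tau_b$. Almost surely on $\{\tau>0\}$:*

(i) *$\varphi_b(t,X_t)<0$ for all $t\in(0,\tau)$.*

(ii) *If $\tau<\infty$, there is at most one cause. If also $X_\tau\in K^b_\tau$, then $K^b_\tau$ has at most one inner normal at $X_\tau$.*

*Proof.* It suffices to work on $\{\tau>s\}$ for a fixed rational $s>0$. Put $V=X_s$ and $\xi_u=X_u-X_s$, and define
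$$
F_t=\bigcap_{s\le u\le t}(K^b_u-\xi_u),\qquad t\ge s.
$$
These sets are closed, convex and nonincreasing, and they depend only on $\xi$. We have $V\in F_t$ for $s\le t<\tau$. For each rational ball $B$, put $t_B=\inf\{t\ge s:B\cap F_t=\varnothing\}$. The following sets depend only on $\xi$ and are Lebesgue null:

- (a) the boundaries of the convex sets $F_q$, for rational $q$;
- (b) the set in Lemma 4.2;
- (c) for each $B$ with $t_B<\infty$, the set of $v$ such that the Lipschitz function $\varphi_b(t_B,\cdot)$ is not differentiable at $v+\xi_{t_B}$.

By Assumption 2.1(ii), $V$ a.s. lies in none of them.

If $s\le t<\tau$, choose a rational $q\in(t,\tau)$. By (a), $V$ is interior to $F_q$. So $X_t$ is interior to $K^b_t$, which gives (i).

Suppose that $\tau<\infty$ and $X_\tau\in K^b_\tau$. Then $V\in F_\tau$. Every cause is an inner normal to $K^b_\tau$ at $X_\tau$, and every such normal is an inner normal to $F_\tau$ at $V$. By (b) there is at most one.

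Suppose instead that $X_\tau\notin K^b_\tau$. Then some rational ball $B$ contains $V$ and misses $F_\tau$, so $\tau=t_B$. By (c), $\varphi_b(\tau,\cdot)$ is differentiable at $X_\tau$. Any maximiser $y$ in (2.1) satisfies
$$
\nabla_x\varphi_b(\tau,X_\tau)=-\Phi'(y\cdot X_\tau)\,y .
$$
Since $|y|=1$ and $\Phi'>0$, this determines $y$. $\square$

**Corollary 4.4.** *Let $b$ be a barrier, and let $(T,Y)$ have law $\widehat H$, possibly on an extension of the probability space. Suppose that a.s.*
$$
\varphi_b(t,X_t)\le0\ \text{ for }0<t<T,\qquad D_b(T,X_T,Y)=\varphi_b(T,X_T)^+\ \text{ if }T<\infty.\tag{4.1}
$$
*Then $b$ solves the marked IFPT for $H$, and $(\tau_b,Y_b)=(T,Y)$ a.s.*

*Proof.* The first condition gives $\tau_b\ge T>0$. The second, with Lemma 4.3(i), gives $\tau_b\le T$. So $Y$ is a cause, and it is unique by Lemma 4.3(ii). $\square$

### 4.2. Upper semicontinuous barriers

Let $b$ be jointly u.s.c. Let $R_b$ be the set of times $t$ such that, for some $y$, $b(t,y)$ differs from one of the two limits
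$$
\limsup_{u\to t,\,u>t,\,y'\to y}b(u,y'),\qquad \limsup_{u\to t,\,u<t,\,y'\to y}b(u,y').
$$

The set $R_b$ is countable. Indeed, suppose that the first limit is smaller than a rational $a<b(t,y)$. Then $b<a$ on $(t,q)\times U$ for some rational $q>t$ and some $U\ni y$ from a countable base of $S$. Hence $t$ is the largest $u<q$ with $\sup_Ub(u,\cdot)>a$, so $t$ is determined by $(a,q,U)$. The second limit is treated in the same way. By Assumption 2.1(i), $X$ is a.s. continuous at every point of $R_b$.

**Lemma 4.5.** *Let $b$ be jointly u.s.c. and $\tau=\tau_b$. Almost surely:*

(i) *If $\tau>0$, $t>0$ and $\varphi_b(t,X_{t-})\ge0$, then $t\ge\tau$. If moreover $t=\tau$, then $X$ is continuous at $\tau$.*

(ii) *If $0<\tau<\infty$, then $\varphi_b(\tau,X_\tau)\ge0$. Equality holds if $\tau\notin R_b$ and $X$ is continuous at $\tau$.*

(iii) *If $\varphi_b(t,X_t)>0$, there are pairs $(u,y)$, with $u$ arbitrarily close to $t$, such that $\max(y\cdot X_u,\,y\cdot X_{u-})<b(u,y)$.*

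*Proof.* (i) Fix a rational $s>0$ and work on $\{\tau>s\}$. The set $Z=\{(t,x):t\ge s,\ \varphi_b(t,x)\ge0\}$ is closed. The stopping times
$$
\rho_n=\inf\{t\ge s:\operatorname{dist}((t,X_t),Z)<1/n\}
$$
increase to a limit $\rho$. On $\{\rho<\infty\}$, quasi-left-continuity gives $X_{\rho_n}\to X_\rho$, and hence $(\rho,X_\rho)\in Z$. So $\rho\ge\tau$ by Lemma 4.3(i). If $t>s$ and $(t,X_{t-})\in Z$, then $\rho_n<t$ for all $n$, and therefore $\tau\le\rho\le t$. If $t=\tau$, then $X_{\tau-}=\lim X_{\rho_n}=X_\tau$.

(ii) The inequality holds because $\varphi_b$ is u.s.c. and $X$ is right-continuous. For $u<\tau$ we have $b(u,y')\le y'\cdot X_u$. If $\tau\notin R_b$, letting $u\uparrow\tau$ and $y'\to y$ gives $b(\tau,y)\le y\cdot X_{\tau-}$ for every $y$.

(iii) Choose $y$ with $y\cdot X_t<b(t,y)$. If $t\in R_b$, take $u=t$. Otherwise there are $u_k\downarrow t$, with $u_k>t$, and $y_k\to y$ such that $b(u_k,y_k)\to b(t,y)$. Both $X_{u_k}$ and $X_{u_k-}$ tend to $X_t$, so $(u_k,y_k)$ works for large $k$. $\square$

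**Lemma 4.6.** *Assume (2.3). Let $b$ be a barrier such that $\tau=\tau_b$ has no atom in $[0,\infty)$, and let $b^*$ be its u.s.c. envelope in $(t,y)$. Then $\tau_{b^*}=\tau$ a.s., and a.s. on $\{\tau<\infty\}$ exactly one direction is active for $b^*$.*

*Proof.* Clearly $\tau_{b^*}\le\tau$. For $0<u<\tau$ we have $b^*(u,y)\le\max(y\cdot X_u,y\cdot X_{u-})$ for all $y$. So Lemma 4.5(iii) excludes $\tau_{b^*}<\tau$.

An active direction exists by Lemma 4.5(ii). If $X$ jumps at $\tau$, then Lemma 4.5(i) shows that every active $y$ satisfies $y\cdot\Delta X_\tau<0$, and (2.3) gives uniqueness. If $X$ does not jump at $\tau$, then $\varphi_{b^*}(\tau,X_\tau)=0$, because $\tau\notin R_{b^*}$ a.s. Every active direction is then a cause, and Lemma 4.3(ii) gives uniqueness. $\square$

## 5. Proof of Theorem 2.3

We first construct random times that have exactly the target law and are approximately exit times. We use the convention $e^{-\infty}=0$.

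**Lemma 5.1.** *Let $H$ be a target. There are barriers $\beta_n$ and, on an extension of the probability space, random variables $(T_n,Y_n)\sim\widehat H$ and $G_n\in[0,1]$ with the following properties. We have $G_n=0$ on $\{T_n=\infty\}$ and, for a random point $\widetilde X_n\in\{X_{T_n},X_{T_n-}\}$, a.s.*
$$
D_{\beta_n}(T_n,\widetilde X_n,Y_n)\ge G_n\quad\text{if }T_n<\infty,\tag{5.1}
$$
$$
\varphi_{\beta_n}(t,X_t)\le G_ne^{-n(T_n-t)}\quad\text{for all finite }t\in(0,T_n].\tag{5.2}
$$

*Proof.* Let $\mathcal E=(0,\infty]\times S$, and consider on $\Omega\times\mathcal E$ the cost
$$
c_n(\omega,t,y)=e^{-nt}\,\Phi\big(\min(y\cdot\omega_t,\,y\cdot\omega_{t-})\big),\qquad c_n(\omega,\infty,y)=0.
$$
It is bounded and nonnegative. It is also lower semicontinuous: if $\omega^k\to\omega$ and $t_k\to t\in(0,\infty)$, then all limit points of $\omega^k_{t_k}$ and $\omega^k_{t_k-}$ lie in $\{\omega_t,\omega_{t-}\}$ [12, Proposition 3.6.5].

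For such a cost, Kantorovich's duality theorem [22, Theorem 5.10] gives a coupling of $P$ and $\widehat H$, Borel sets $\Omega_0$ and $\mathcal E_0$ of full measure, and real Borel functions $u$ and $g$ on these sets, such that
$$
g(t,y)-u(\omega)\le c_n(\omega,t,y)\quad\text{on }\Omega_0\times\mathcal E_0,\tag{5.3}
$$
with equality a.s. under the coupling. Realise the couplings as $(X,T_n,Y_n)$, conditionally independent given $X$.

By (5.3), $u$ is bounded below. After adding a constant to both $u$ and $g$, we may assume $\inf u=0$. Then (5.3) gives $g(t,y)\le e^{-nt}$ on $\mathcal E_0$. In particular, equality in (5.3) forces $u(X)=0$ on $\{T_n=\infty\}$.

For finite $t$, put $\beta(t,y)=e^{nt}g(t,y)^+$ on $\mathcal E_0$ and $\beta=0$ elsewhere. Then $0\le\beta\le1$. On $\{T_n<\infty\}$, put $G_n=e^{nT_n}u(X)$, and let $\widetilde X_n$ attain the minimum in the cost. Equality in (5.3) gives $D_\beta(T_n,\widetilde X_n,Y_n)=G_n$, so $G_n\le1$. The inequality in (5.3) gives $\varphi_\beta(t,X_t)\le e^{nt}u(X)$ for all $t$. Thus $\beta$ satisfies (5.1) and (5.2). Both properties persist when $\beta$ is replaced by the barrier $\beta_n$ from Lemma 4.1. $\square$

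**Proposition 5.2.** *Let $b_n$ be barriers, and let $(T_n,Y_n)$ be random points of $(0,\infty]\times S$ with $\lim_{\varepsilon\downarrow0}\limsup_nP(T_n\le\varepsilon)=0$. Suppose that, for some $\widetilde X_n\in\{X_{T_n},X_{T_n-}\}$, a.s.*
$$
Y_n\cdot\widetilde X_n\le b_n(T_n,Y_n)\ \text{ if }T_n<\infty,\qquad \varphi_{b_n}(t,X_t)\le e^{-n(T_n-t)}\ \text{ for }0<t<T_n.
$$
*Then there are a jointly u.s.c. barrier $b^*$ and a subsequence along which the following hold, with $\tau=\tau_{b^*}$.*

(i) *$\limsup b_n(t_n,y_n)\le b^*(t,y)$ whenever $(t_n,y_n)\to(t,y)$.*

(ii) *$\tau>0$ and $T_n\to\tau$ a.s.*

(iii) *A.s. on $\{\tau<\infty\}$, $\widetilde X_n\to X_\tau$, and every limit point of $Y_n$ is active for $b^*$.*

*Proof.* Every sequence of extended real functions on a separable metric space has a $\Gamma$-convergent subsequence [9, Theorem 8.5]. Applied to $-b_n$, this gives a u.s.c. function $b^*$ satisfying (i), such that every $(u,y)$ is the limit of a sequence $(u_n,y_n)$ with $b_n(u_n,y_n)\to b^*(u,y)$.

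Suppose that $\max(y\cdot X_u,y\cdot X_{u-})<b^*(u,y)$. Along the corresponding sequence, $\liminf\varphi_{b_n}(u_n,X_{u_n})>0$. The assumed bound on $\varphi_{b_n}$ then forces $\limsup T_n\le u$. By Lemma 4.5(iii), it follows that $\limsup T_n\le\tau$ a.s. Hence $P(\tau=0)\le\liminf_nP(T_n\le\varepsilon)$ for every $\varepsilon>0$, so $\tau>0$ a.s.

Let $(t,y,x)$ be a limit point of $(T_n,Y_n,\widetilde X_n)$ with $0<t<\infty$. Then $x\in\{X_t,X_{t-}\}$, and $y\cdot x\le b^*(t,y)$ by (i). Since $t\le\tau$, Lemmas 4.3(i) and 4.5(i) give $t=\tau$ and $x=X_\tau$. Thus the only possible limit points of $T_n$ in $[0,\infty]$ are $0$ and $\tau$. The assumption on $P(T_n\le\varepsilon)$ now implies $T_n\to\tau$ in probability. A further subsequence satisfies (ii) and (iii). $\square$

*Proof of Theorem 2.3(i).* Apply Proposition 5.2 to the objects of Lemma 5.1, and keep its notation.

*Step 1: a limiting direction.* All the $T_n$ have the same law, which is therefore the law of $\tau$. For fixed $t\in(0,\infty]$, a.s. convergence gives $P(T_n=t,\tau\ne t)\to0$. Since the laws agree,
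$$
P\big(\{T_n=t\}\,\triangle\,\{\tau=t\}\big)\to0.\tag{5.4}
$$

The laws of $(X,T_n,Y_n)$ are couplings of $P$ and $\widehat H$. Along a further subsequence they converge weakly to a coupling, which we realise as $(X,T,Y)$. The first marginal is fixed, so by Lusin's theorem we may also test against bounded continuous functions of $(t,y)$ and of finitely many measurable functions of the path. Testing against $|e^{-t}-e^{-\tau}|$ shows that $T=\tau$ a.s., so $(\tau,Y)\sim\widehat H$. Testing against $\Phi(y\cdot X_\tau)\mathbf 1_{\{\tau<\infty\}}$, and using Proposition 5.2(iii) and (5.4) with $t=\infty$, gives
$$
E[\Phi(Y_n\cdot\widetilde X_n);\,T_n<\infty]\to E[\Phi(Y\cdot X_\tau);\,\tau<\infty].\tag{5.5}
$$

*Step 2: the shortfall at time $\tau$.* We claim that
$$
\big(\varphi_{\beta_n}(\tau,X_\tau)^+-G_n\big)^+\to0\quad\text{in probability on }\{\tau<\infty\}.\tag{5.6}
$$
By (5.2), the expression vanishes when $T_n\ge\tau$. There are three cases.

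- If $\tau\in R_{b^*}$, then $T_n=\tau$ outside an event of vanishing probability, by (5.4) and the countability of $R_{b^*}$.
- If $X$ jumps at $\tau$, then $\widetilde X_n\to X_\tau\ne X_{\tau-}$ forces $T_n\ge\tau$ for large $n$.
- Otherwise, Proposition 5.2(i), the compactness of $S$ and Lemma 4.5(ii) give $\limsup\varphi_{\beta_n}(\tau,X_\tau)\le\varphi_{b^*}(\tau,X_\tau)=0$.

This proves (5.6).

*Step 3: convexity.* The direction $Y$ need not be a cause for $b^*$. To obtain a barrier for which it is, define for Borel functions $\beta$ with values in $[0,1]$
$$
\mathcal J(\beta)=E\big[\varphi_\beta(\tau,X_\tau)^+-D_\beta(\tau,X_\tau,Y);\ \tau<\infty\big].
$$
The integrand is nonnegative and convex in $\beta$. By (5.6), (5.1) and (5.5), in that order,
$$
\begin{aligned}
E[\varphi_{\beta_n}(\tau,X_\tau)^+;\,\tau<\infty]&\le E[G_n]+o(1)\\
&\le\int\beta_n\,dH-E[\Phi(Y_n\cdot\widetilde X_n);\,T_n<\infty]+o(1)\\
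&=E[D_{\beta_n}(\tau,X_\tau,Y);\,\tau<\infty]+o(1).
\end{aligned}
$$
Here we used that $(T_n,Y_n)$ and $(\tau,Y)$ have exactly the same law. Hence $\mathcal J(\beta_n)\to0$.

By weak compactness in $L^2(H)$ and Mazur's lemma, there are finite convex combinations $\widetilde\beta_n$ of $\{\beta_k:k\ge n\}$, taken along our subsequence, that converge $H$-a.e. By convexity, $\mathcal J(\widetilde\beta_n)\to0$. Define $\beta'=\liminf\widetilde\beta_n$ at every point. Then $\varphi_{\beta'}\le\liminf\varphi_{\widetilde\beta_n}$, and $D_{\widetilde\beta_n}(\tau,X_\tau,Y)\to D_{\beta'}(\tau,X_\tau,Y)$ a.s. on $\{\tau<\infty\}$. Fatou's lemma gives $\mathcal J(\beta')=0$. Also $\beta'\le\Phi\circ b^*$, by Proposition 5.2(i).

Let $\beta$ be the barrier obtained from $\beta'$ by Lemma 4.1. Then $\mathcal J(\beta)=0$ and $\varphi_\beta\le\varphi_{b^*}$. So $\beta$ and $(\tau,Y)$ satisfy (4.1), and Corollary 4.4 completes the proof. $\square$

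*Proof of Theorem 2.3(ii).* Write $(\tau,Y)$ and $(\tau',Y')$ for the two exits. Put $A=\{(t,y):b(t,y)>b'(t,y)\}$ and $\mathcal E_t=(0,t]\times S$.

If $\tau<\tau'$, Lemma 4.3(i) gives $b'(\tau,Y)<Y\cdot X_\tau\le b(\tau,Y)$, so $(\tau,Y)\in A$. In the same way, $\tau'<\tau$ implies $(\tau',Y')\notin A$. If $\tau=\tau'<\infty$, at least one of these two conclusions holds. Otherwise, omitting the arguments $(\tau,X_\tau)$, we would have
$$
\varphi_b=D_b(Y)\le D_{b'}(Y)\le D_{b'}(Y')<D_b(Y')\le\varphi_b.
$$
Consequently,
$$
P(\tau\wedge\tau'\le t)\le H(\mathcal E_t\cap A)+H'(\mathcal E_t\setminus A).
$$
Subtracting $P(\tau'\le t)=H'(\mathcal E_t)$ proves (2.2).

Now let $H=H'$. By (2.2) and symmetry, $\tau=\tau'$ a.s. Since $(\tau,Y)$ and $(\tau,Y')$ have the same law,
$$
E[D_b(Y)-D_b(Y');\,\tau<\infty]=E[\Phi(Y'\cdot X_\tau)-\Phi(Y\cdot X_\tau);\,\tau<\infty].
$$
The integrand on the left is nonnegative. Exchanging the two solutions changes the sign of the right side, so both sides vanish. Thus $Y'$ is also a cause for $b$, and $Y'=Y$ a.s. $\square$

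*Proof of Theorem 2.3(iii).* The first two assertions follow from Lemma 4.6.

For the last, apply Proposition 5.2 to any subsequence of $(T_n,Y_n)=(\tau_{b_n},Y_{b_n})$, with $\widetilde X_n=X_{T_n}$. The limit $\tau_{b^*}$ is positive, and its law on $(0,\infty)$ is the time marginal of $H$. By Lemma 4.6, exactly one direction is active for $b^*$. By Proposition 5.2(iii), $Y_n$ converges to this direction on $\{\tau_{b^*}<\infty\}$. So $b^*$ is a solution for $H$, and by (ii) its exit is $(\tau_b,Y_b)$. Every subsequence thus has a further subsequence that converges a.s. to the stated limit. $\square$

## 6. Correlated Brownian motions

In this section $X$ is a Brownian motion with any drift, any initial law and a nonsingular covariance matrix, and $S=\{e_1,\dots,e_d\}$. We show that, for nondegenerate targets, the barriers themselves are continuous and unique. For $d=1$, results of this kind are in [8, 11]. Our proof uses the nondegeneracy argument for obstacle problems of Caffarelli [7].

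**Theorem 6.1.** *Let $H$ be a continuous target. Suppose that on each compact interval in $(0,\infty)$ there is $c>0$ such that $H(dt\times\{i\})\ge c\,dt$ for all $i$. Then the marked IFPT has exactly one u.s.c. solution, and this solution is finite and continuous.*

*Proof.* Let $b$ be any u.s.c. solution, with exit $(\tau,Y)$. One exists by Theorem 2.3. By Lemma 4.5(ii),
$$
X^Y_\tau=b(\tau,Y)\quad\text{a.s. on }\{\tau<\infty\}.\tag{6.1}
$$
Hence each $b(\cdot,i)$ is finite Lebesgue-a.e. Since $P(\tau>t)>0$ for all $t$, we have $b<\infty$ everywhere, so $b$ is locally bounded above. Fix $i$. After an affine change of $X^i_t$ and $b(t,i)$, we may assume that $X^i$ has zero drift and unit variance.

*Step 1: a differential inequality.* The function $u(r,z)=P(\tau>r,\,X^i_r<z)$ is continuous, and it vanishes outside the open set $O=\{(r,z):z>b(r,i)\}$. Let $f\ge0$ be smooth with compact support in $O$, and put $F(r,x)=\int_x^\infty f(r,z)\,dz$. By (6.1), $F(\tau,X^i_\tau)=\int f(\tau,z)\,dz$ when $Y=i$. Itô's formula gives
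$$
\iint u\,(\partial_rf+\tfrac12\partial_z^2f)\,dr\,dz=E[F(\tau,X^i_\tau);\,\tau<\infty]\ge\iint f(r,z)\,dz\,H(dr\times\{i\}).
$$
So, on any time interval where the lower bound $c$ applies, $(\partial_r-\frac12\partial_z^2)u\le-c$ in $O$ in the sense of distributions.

*Step 2: the barrier cannot fall quickly.* Let $[t,t+h]$ lie in the interior of such an interval, and take $a>b(t+h,i)$. On $Q=[t,t+h]\times[a-\sqrt h,a+\sqrt h]$ consider
$$
v(r,z)=u(r,z)-\tfrac c4\big[(t+h-r)+(z-a)^2\big].
$$
We have $v(t+h,a)\ge0$, while $v<0$ on $Q\setminus O$. So the maximum of $v$ on $Q$ is nonnegative and is attained at a point $p\in O$.

In $O$ we have $(\partial_r-\frac12\partial_z^2)v\le-c/2$. It follows that $p$ lies on $\{r=t\}$ or on $\{|z-a|=\sqrt h\}$. Otherwise, mollifications of $v-|\cdot-p|^4$ would have local maxima relative to $Q$ tending to $p$. At these maxima $\partial_r\ge0$ and $\partial_z^2\le0$, which contradicts the differential inequality.

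Therefore $u(r,z)\ge ch/4$ for some $(r,z)\in Q$. On the other hand, $X^i_t\ge b(t,i)$ on $\{\tau>r\}$, so the Gaussian tail bound gives
$$
u(r,z)\le\exp\Big(-\frac{((b(t,i)-z)^+)^2}{2h}\Big).
$$
Combining the two bounds and letting $a\downarrow b(t+h,i)$, we obtain
$$
b(t+h,i)\ge b(t,i)-\sqrt h-\sqrt{2h\log(4/(ch))}.\tag{6.2}
$$
Since $b(\cdot,i)$ is finite a.e., (6.2) shows that it is finite everywhere and has finite left limits. By upper semicontinuity and (6.2), it is right-continuous, and $b(t-,i)\le b(t,i)$.

*Step 3: there are no upward jumps.* Suppose that $b(t-,i)<\ell<b(t,i)$. Choose $r\in(0,t)$ with $b(\cdot,i)<\ell$ on $[r,t)$, and choose $M>\ell$ above all the barriers on $[r,t]$.

With positive probability, $X$ stays strictly above its barriers on $(0,r]$. Adding a positive drift to every coordinate preserves this property, and by the Cameron–Martin theorem it gives an equivalent law on $[0,r]$. Taking the drift large, we conclude that $P(\tau>r,\ \min_jX^j_r>M)>0$.

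From any such position, the support theorem gives positive probability to the following event: $X^j>M$ on $[r,t]$ for $j\ne i$, $X^i>\ell$ on $[r,t]$, and $X^i_t<b(t,i)$. On this event $\tau=t$, which contradicts the continuity of $H$.

Thus every u.s.c. solution is continuous. By (6.1) and Theorem 2.3(ii), two such solutions agree $H$-a.e., and hence everywhere. $\square$

**Corollary 6.2.** *If $\mathbf H$ has a positive continuous density on $(0,\infty)^d$, then the $d$-dimensional IFPT has a solution in which, for almost every history $h$, the functions $b(\cdot,i\,|\,h)$ are finite and continuous on $(t_k,\infty)$. These functions are unique for almost every $h$.*

*Proof.* Given $W_k^\circ=h$, the pair $(T^\circ_{k+1},J^\circ_{k+1})$ has a positive density on $(t_k,\infty)\times I(h)$. By Fatou's lemma this density is lower semicontinuous, so it is locally bounded below. Theorem 6.1 therefore applies to the surviving coordinates after time $t_k$.

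Let $b$ be the system from Theorem 3.2. For almost every $h$, its barriers satisfy (6.1), since their u.s.c. envelopes do. So they agree Lebesgue-a.e. with the continuous solution. The continuous solution thus equals
$$
\Phi^{-1}\Big(\liminf_{n\to\infty} n\int_t^{t+1/n}\Phi(b(r,i\,|\,h))\,dr\Big),
$$
which is Borel in $(t,h)$. Setting it to $-\infty$ at $t=t_k$ gives the required system. $\square$

## 7. Application to credit-risk modelling

Suppose that, under a pricing measure, a Lévy process $(X,Z)$ describes the log-values $X$ of $d$ firms and the factors $Z$ that drive traded assets, and that each $X_t$, $t>0$, has a density. Theorem 3.2 equips this model with default times having any desired joint law, such as one specified by a copula or by an intensity model. These are stopping times of $X$, so the dynamics of the traded assets are unchanged.

The same theorem limits what can be inferred from credit prices. Every nonsingular correlation matrix is compatible with every joint default law. If barriers may react to defaults, then prices of claims on default times alone cannot identify the correlation of the firm values.

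### 7.1. Calibration of the first default

Valuation under counterparty risk often involves only the time and identity of the first default. The barriers for this event can be computed by time stepping, in the spirit of [14].

Let $S=\{e_1,\dots,e_d\}$, and let $H_n$ be the image of $H$ under rounding of times up to the grid $\{1/n,2/n,\dots\}$. Put $\beta_n=0$ off the grid. At successive grid times $t$, choose $\beta_n(t,\cdot)$ to be any minimiser over $[0,1]^d$ of the continuous convex function
$$
L_t(\beta)=E\Big[\max_i\big(\beta_i-\Phi(X^i_t)\big)^+;\ \text{no exit before }t\Big]-\sum_i\beta_i\,H_n(\{t\}\times\{i\}).
$$

**Proposition 7.1.** *The barrier $\beta_n$ solves the marked IFPT for $H_n$. If $H$ is continuous and (2.3) holds, then its exit converges to that of the solution for $H$, in the sense of Theorem 2.3(iii).*

*Proof.* Let $\beta^\circ$ be a solution for $H_n$, with exit $(\tau,Y)$. Suppose inductively that the event of no exit before the grid time $t$ is a.s. $\{\tau\ge t\}$. Then
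$$
L_t(\beta)+E[\Phi(X^Y_t);\,\tau=t]=E[\varphi_\beta^+-D_\beta(Y);\,\tau=t]+E[\varphi_\beta^+;\,\tau>t],
$$
where the arguments $(t,X_t)$ are omitted. Both terms on the right are nonnegative, and both vanish at $\beta^\circ(t,\cdot)$. So both vanish at every minimiser. Since $X_t$ has a density, $\varphi_\beta\ne0$ a.s., and the scheme exits at $t$ exactly on $\{\tau=t\}$. This completes the induction and verifies (4.1). Now apply Corollary 4.4 and Theorem 2.3(iii). $\square$

For example, let $V$ be a discounted exposure with continuous paths and $E\sup_{t\le T}|V_t|<\infty$. Under the conditions of the proposition, the computed values of the expected loss $E[V_\tau;\ \tau\le T,\ Y=i]$ converge to the exact value, by dominated convergence.

### 7.2. Extensions

Our results do not give the barriers in closed form, a rate of convergence in Proposition 7.1, or higher regularity in Corollary 2.4 and Theorem 6.1. It would also be of interest to find the weakest nondegeneracy condition in Theorem 3.2. In dimension one, absence of atoms in the laws of $X_t$ suffices for existence [18].

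## Appendix: Measurable choice of barriers

**Lemma A.1.** *Let $m$ be a finite measure on a standard Borel space. Let $(P_w)$ be a Borel family of laws satisfying Assumption 2.1, and let $(H_w)$ be a Borel family of targets. There is a Borel function $b(w,t,y)$ such that $b(w,\cdot,\cdot)$ solves the marked IFPT for $(P_w,H_w)$ for $m$-a.e. $w$.*

*Proof.* The sequences $C$ of Section 4.1 form a Polish space. Let $\Gamma$ be the set of $(C,\omega,T,Y)$ for which (4.1) holds with barrier $\beta_C$ and path $\omega$.

We check that $\Gamma$ is Borel. The second condition in (4.1) is Borel. The first fails exactly when there are $n$ and $(u,y,z)\in C_n$ with $u<T$ and $\Phi(y\cdot\omega_u)<z$. A càdlàg path is a pointwise limit of continuous paths, so these strict inequalities define an $F_\sigma$ subset of each $C_n$. The Arsenin–Kunugui theorem therefore applies.

It follows that the set of triples $(w,C,\pi)$, where $\pi$ is a coupling of $P_w$ and $\widehat H_w$ carried by the section $\Gamma_C$, is Borel. Every $w$ occurs in such a triple: take a solution from Theorem 2.3, let $\pi$ be the joint law of $X$ and its exit, and obtain $C$ from Lemma 4.1.

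By the Jankov–von Neumann theorem [16, Theorem 18.1], a Borel relation with nonempty sections has a universally measurable selection. This gives a map $w\mapsto C(w)$, which agrees $m$-a.e. with a Borel map. By Corollary 4.4, $b(w,t,y)=\Phi^{-1}(\beta_{C(w)}(t,y))$ has the required property. $\square$
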